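# The $L^p$ Cauchy problem for constant-coefficient mixed-order systems: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a necessary and sufficient condition for a constant-coefficient system $\partial_tu=a(D)u$ to be well posed in a product of $L^p$-Sobolev spaces, $1<p<\infty$, $p\ne2$. It applies to all differential systems, and to all classical pseudodifferential systems with real-analytic homogeneous components, of any size, order and dimension. The condition is $L^2$ well-posedness together with two inequalities for the eigenvalues of $a$. In particular, well-posedness for one $p\neq2$ implies well-posedness for all $p$. For merely smooth classical symbols we strengthen the necessary condition of Denk and Hummel, and we show that independence of $p$ can fail.

## 1. Introduction

Let $a$ be an $N\times N$ matrix of $x$-independent symbols on $\mathbb R^n$. Fix $s_1,\dots,s_N\in\mathbb R$ and put
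$$X_p=\prod_{j=1}^N H^{s_j}_p(\mathbb R^n),\qquad \Lambda(\xi)=\operatorname{diag}(\langle\xi\rangle^{s_1},\dots,\langle\xi\rangle^{s_N}).$$
Throughout, $1<p<\infty$, and $\mathcal M_p$ is the space of $L^p$ Fourier multipliers. We call $a$ *well posed in $X_p$* if
$$\sup_{0\le t\le1}\|\Lambda e^{ta}\Lambda^{-1}\|_{\mathcal M_p}<\infty .$$
This forces the real parts of the eigenvalues to be bounded above (quasi-hyperbolicity). For quasi-hyperbolic $a$, it holds exactly when $a(D)$, with maximal domain, generates a $C_0$-semigroup on $X_p$ [DH, Corollary 2.10]. Adding a *bounded perturbation*, meaning a symbol $r$ with $\Lambda r\Lambda^{-1}\in\mathcal M_p$, does not affect well-posedness.

### Previous results

For $p=2$, well-posedness is a pointwise condition, characterized by the Kreiss matrix theorem [Kr].

For $p\ne2$, the Schrödinger equation is ill posed (Hörmander [Hö]), and so is the wave equation for $n\geq2$ (Littman [Li]). Brenner [Br1] proved that a symmetric hyperbolic system is well posed exactly when its coefficient matrices commute. This was extended to further hyperbolic systems by Kopáček [Ko] and Brenner [Br2].

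The most general result I know for mixed-order systems is the main theorem of Denk and Hummel [DH, Theorem 3.11]. Let $\Lambda a\Lambda^{-1}$ be classical of order $\mu$, with principal symbol $\tilde a_0$.

* The system is well posed for all $p$ if $\mu\le0$, or if all eigenvalues of $\tilde a_0$ have negative real part.
* Suppose $\mu>0$ and $\tilde a_0$ has a nonzero imaginary eigenvalue on an open cone. Then well-posedness for some $p\neq2$ forces $\mu=1$. It also forces $n=1$ if that eigenvalue is radial.

This does not decide systems whose dispersion lies in lower-order terms, or whose damping degenerates. Indeed, one of the thermoelastic plate models needs a separate diagonalization [DH, Theorem 4.5]. To my knowledge, no criterion for general differential systems was known.

### New results

Let $\mathcal A$ be the algebra of smooth functions on $\mathbb R^n$ that, for large $|\xi|$, are finite sums of terms
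$$|\xi|^{\mu}f(\xi/|\xi|,\,1/|\xi|),\qquad \mu\in\mathbb R,\quad f\text{ real-analytic near }S^{n-1}\times\{0\}.$$
It contains all polynomials, the weights $\langle\xi\rangle^s$, and $(1+b|\xi|^2)^{-1}$ for $b>0$.

Let $\rho_1(\xi)\le\dots\le\rho_N(\xi)$ be the numbers $1+|\operatorname{Re}\lambda|$, where $\lambda$ runs through the eigenvalues of $a(\xi)$ with multiplicity. We consider a transport condition and a damping condition.

**(T)** There are a finite set $\mathcal C\subset\mathbb R^n$ and a constant $C$ such that, for every $\xi$ and every eigenvalue $\lambda$ of $a(\xi)$,
$$\min_{c\in\mathcal C}|\operatorname{Im}\lambda-c\cdot\xi|\le C(1+|\operatorname{Re}\lambda|).$$

**(D)** There are a finite set $\mathcal L$ of nonconstant real affine functions and a constant $C$ such that $\rho_j(\eta)\le C\rho_j(\xi)$ for all $j$ whenever
$$\ell(\xi)\neq0\quad\text{and}\quad \tfrac12\le \ell(\eta)/\ell(\xi)\le2\qquad\text{for all }\ell\in\mathcal L .$$

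**Theorem A.** *Let $a$ have entries in $\mathcal A$. The following are equivalent.*

1. *$a$ is well posed in $X_p$ for some $p\ne2$.*
2. *$a$ is well posed in $X_p$ for every $p\in(1,\infty)$.*
3. *$a$ is well posed in $X_2$, and (T) and (D) hold.*

A classical symbol with real-analytic homogeneous components is a bounded perturbation of a sufficiently long truncation of its expansion. The truncation has entries in $\mathcal A$, so Theorem A decides all these symbols. They include every classical symbol when $n=1$, and every radial classical symbol.

Condition (D) matters even when there is no dispersion. The symbol $-(\xi_1^2-\xi_2^2)^2$ satisfies it. The symbol $-(\xi_1^2+\xi_2^2-\xi_3^2)^2$ does not, as one sees by comparing a generic ray on the cone with a nearby ray off it.

**Corollary.** *Let $a$ have entries in $\mathcal A$.*

*(a) If $n=1$, condition (D) can be omitted from Theorem A.*

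*(b) If $n\ge2$ and the characteristic polynomial of $a(\xi)$ depends only on $|\xi|$, the following are equivalent:*

* *$a$ is well posed in $X_p$ for some $p\neq2$;*
* *$a$ is well posed in $X_2$ and (T) holds with $\mathcal C=\{0\}$;*
* *$a(D)$ generates an analytic semigroup on $X_2$;*
* *$a(D)$ generates an analytic semigroup on every $X_p$.*

Part (b) applies to all the thermoelastic plate models in [DH]. For $n\geq2$ and $p\neq2$, they are well posed exactly when their $L^2$ semigroup is analytic.

Next we drop analyticity of the symbol. After conjugation by $\Lambda$ and a bounded perturbation, every symbol in [DH, Theorem 3.11] has the form required below.

**Theorem B.** *Let $a$ be smooth and, for large $|\xi|$, a finite sum of smooth positively homogeneous matrix functions of real degrees. Suppose $a$ is well posed in $L^p$ for some $p\neq2$. Then every nonempty open cone contains a nonempty open subcone on which (T) holds.*

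This constrains all eigenvalues at all orders, and it contains the necessary condition of [DH]. Indeed, a principal eigenvalue $i\tau(x)\neq0$ of order $\mu>0$ gives an eigenvalue $r^\mu(i\tau(x)+o(1))$ of $a(rx)$. Then (T) forces $\mu=1$ and $\tau(x)\in\{c\cdot x:c\in\mathcal C\}$. For $n\ge2$, such a function cannot be radial on an open set.

The analyticity assumption in Theorem A cannot be removed.

**Theorem C.** *For each $\sigma\in(0,\frac12)$ there is a smooth classical $2\times2$ symbol of order one on $\mathbb R^2$ that is well posed in $L^p$ if and only if $|\frac1p-\frac12|\le\sigma$. Its eigenvalues do not depend on $\sigma$.*

**Method.** Rescaling of multipliers goes back to [Hö, Br1, Br2]. Here we rescale on boxes adapted to an arbitrary way of going to infinity. The limits of the characteristic polynomial are quasi-homogeneous, so an unwanted zero lies on a curve of zeros contained in no hyperplane. Section 2 excludes such curves using Fefferman's Besicovitch set argument [Fe]. Once they are excluded, $e^{ta}$ is a finite sum of modulated Marcinkiewicz multipliers.

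## 2. A flatness lemma

We use the following standard facts. The space $\mathcal M_p$ is a Banach algebra, $\|m\|_\infty\le\|m\|_{\mathcal M_p}$, and $\mathcal M_p=\mathcal M_{p'}$ for scalar symbols. The norm is unchanged by multiplication by $e^{ic\cdot\xi}$, by invertible affine substitutions, and by adding dummy variables. Norm bounds pass to almost everywhere limits.

Call a family of scalar multipliers *$K$-bounded* if all finite sequences $(m_j)$ from it satisfy
$$\Big\|\Big(\sum|m_j(D)f_j|^2\Big)^{1/2}\Big\|_p\le K\Big\|\Big(\sum|f_j|^2\Big)^{1/2}\Big\|_p .$$
This property is preserved by a common invertible affine substitution, by pointwise limits, and by removing dummy variables. We need two further facts.

**(M1)** The translates of $m$ form a $\|m\|_{\mathcal M_p}$-bounded family. To see this, modulate the $f_j$ and apply the Marcinkiewicz–Zygmund inequality. This is Meyer's argument in [Fe].

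**(M2)** If a family of continuous functions on $\mathbb R^d$, $d\geq2$, is $K$-bounded, so is its pullback by an affine map $L:\mathbb R^2\to\mathbb R^d$. To see this, approximate the self-map $\eta\mapsto L(\eta_1,\eta_2)$ of $\mathbb R^d$ by invertible ones. This is a form of de Leeuw's restriction theorem.

The first lemma is known in substance; compare [Fe], Kenig–Tomas [KT] and de la Salle [dlS, §4].

**Lemma 1.** *Let $1<p<2$, and let $\varphi$ be a bounded nonconstant rational function on $\mathbb R$. Then $\{\varphi(\eta_2-\sigma\eta_1):\sigma\in\mathbb R\}$ is not $K$-bounded for any $K$.*

*Proof.* By partial fractions, the corresponding operators are
$$T_\sigma f(x)=\varphi(\infty)f(x)+\int k(t)f\big(x-t(-\sigma,1)\big)\,dt,\qquad 0\ne k\in L^1(\mathbb R).$$
Some integral $\int_b^{2b}k$ is nonzero, since otherwise all $\int_0^bk$ would vanish. After a dilation of $\eta$ we may take $b=1$. There are then $h,\gamma\in(0,1)$ with
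$$\Big|\int_{(r-1)/w}^{r/w}k\Big|\ge\gamma\qquad(2\le r\le2+h,\ 1\le w\le1+h).$$

For every $\varepsilon>0$, the Besicovitch construction [St2, Ch. X, §1] gives finitely many rectangles $R_j$, each with a unit vector $u_j$ as its long side, such that $\sum|R_j|=1$, $|\bigcup R_j|<\varepsilon$, and the translates $R_j+2u_j$ are disjoint. Discard some rectangles and rotate, so that $u_j=(-\sigma_j,1)/w_j$ with $1\le w_j\le1+h$. By pigeonholing, we can do this keeping $\sum|R_j|\ge c_h>0$.

Now $|T_{\sigma_j}\mathbf 1_{R_j}|\ge\gamma$ on a subset of $R_j+2u_j$ of measure $h|R_j|$. So $K$-boundedness and Hölder's inequality would give
$$\gamma^phc_h\le K^p\int\Big(\sum\mathbf 1_{R_j}\Big)^{p/2}\le K^p\varepsilon^{1-p/2}.$$
This is false for small $\varepsilon$. ∎

Let $U\subset\mathbb R^d$ be open, and let $G(z,x)=\sum_kg_k(x)z^k$ be a polynomial in $z$ with coefficients in $C^\infty(U)$. Call $G$ *$p$-admissible* if it has no zeros with $\operatorname{Re}z>0$, $x\in U$, and
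$$\sup_{\varepsilon>0}\Big\|\psi\,\frac{\varepsilon\,\partial_zG(\varepsilon,\cdot)}{G(\varepsilon,\cdot)}\Big\|_{\mathcal M_p}<\infty\qquad\text{for every }\psi\in C_c^\infty(U).$$

**Lemma 2 (flatness).** *Let $G$ be $p$-admissible for some $p\ne2$. Let $Z\subset U$ be a nonempty smooth submanifold, at every point of which $g_0$ has a zero of finite order. Then some nonempty relatively open subset of $Z$ lies in an affine hyperplane.*

*Proof.* By duality, assume $p<2$. We repeatedly replace $Z$ by a connected relatively open subset. The order of vanishing $o_k\in\mathbb N_0\cup\{\infty\}$ of $g_k$ takes its minimum over $Z$ on a relatively open set. So we may assume that each $o_k$ is constant on $Z$, and that a fixed cutoff $\psi$ equals $1$ near $Z$.

*Blow-up.* Let $l$ be the least index with $o_l=0$. It exists because $G(1,x)\ne0$, and $l\ge1$. Put
$$\beta=\min_{k<l}\frac{o_k}{l-k}\in(0,\infty),\qquad I=\{k:o_k+\beta k=\beta l\}.$$
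Then $o_k+\beta k\geq\beta l$ for all $k$, $\max I=l$, and $l':=\min I<l$. For $x\in Z$ and $k\in I$, let $g_{k,x}$ be the homogeneous Taylor term of $g_k$ at $x$ of degree $o_k$. As $\delta\to0$,
$$\delta^{-\beta l}G(\delta^\beta z,x+\delta\eta)\longrightarrow G_x(z,\eta):=\sum_{k\in I}g_{k,x}(\eta)z^k$$
locally uniformly. The coefficient of $z^l$ is the nonzero constant $g_l(x)$. By Hurwitz's theorem, $G_x(z,\eta)\ne0$ for $\operatorname{Re}z>0$ and $\eta\in\mathbb R^d$. Hence
$$m_x(\eta)=\partial_zG_x(1,\eta)/G_x(1,\eta)$$
is smooth on $Z\times\mathbb R^d$ and rational in $\eta$. It is the limit of $\varepsilon(\partial_zG/G)(\varepsilon,x+\delta\eta)$ with $\varepsilon=\delta^\beta$. By (M1), the family $\{m_x:x\in Z\}$ is $K$-bounded for some $K$.

*Invariant directions.* We have $m_x(0)=l$, whereas $m_x(R\eta)\to l'$ as $R\to\infty$ if $g_{l',x}(\eta)\ne0$. Thus
$$V_x=\{v\in\mathbb R^d:\partial_vm_x\equiv0\}$$
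is a proper subspace. It contains $T_xZ$. Indeed, for $k\in I\setminus\{l\}$, all derivatives of $g_k$ of order $o_k-1$ vanish on $Z$, and differentiating them along $v\in T_xZ$ gives $\partial_vg_{k,x}=0$.

The space $V_x$ is the common kernel of real linear forms that depend smoothly on $x$. After shrinking $Z$ around a point where $\dim V_x$ is minimal, the spaces $V_x$ form a smooth bundle. If $V_x$ is independent of $x$, then $Z$ lies in a translate of it, and we are done.

*The spaces $V_x$ cannot vary.* Otherwise $d\geq2$, and there are smooth curves $x(s)\in Z$ and $v(s)\in V_{x(s)}$ with $v'(0)\notin V_{x(0)}$. Choose $\eta^0$ so that $\varphi(u)=m_{x(0)}(\eta^0+uv'(0))$ is nonconstant. For $\sigma\in\mathbb R$, invariance along $v(\varepsilon\sigma)$ gives
$$\begin{aligned}
m_{x(\varepsilon\sigma)}\Big(\eta^0+\eta_2v'(0)+\frac{\eta_1}\varepsilon v(0)\Big)
&=m_{x(\varepsilon\sigma)}\Big(\eta^0+\eta_2v'(0)-\eta_1\frac{v(\varepsilon\sigma)-v(0)}\varepsilon\Big)\\
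&\longrightarrow\varphi(\eta_2-\sigma\eta_1)\qquad(\varepsilon\to0).
\end{aligned}$$
The affine map on the left does not depend on $\sigma$. By (M2), the limit family is $K$-bounded, contradicting Lemma 1. ∎

For $c\in\mathbb R^n$ write
$$\chi_c(\lambda,\xi)=\det\big(\lambda+ic\cdot\xi-a(\xi)\big)=\sum_{k=0}^Nq_k(\xi)\lambda^k,\qquad q_N=1 .$$

**Lemma 3.** *Suppose $\|e^{ta}\|_{\mathcal M_p}\le K$ for all $t\ge0$. Let $M_\nu,\kappa_\nu>0$, and let $L_\nu$ be affine bijections of $\mathbb R^n$. Assume that*
$$\kappa_\nu^{-1}\chi_c(M_\nu z,L_\nu x)\to F(z,x)$$
*locally uniformly on $\mathbb C\times U$, where $F$ has smooth coefficients and $F(\cdot,x)\not\equiv0$ for every $x\in U$. Then:*

*(a) $F(z,x)/z^m$ is $p$-admissible on $U$ whenever $z^m$ divides $F$;*

*(b) $G(z,(\tau,x))=F(z+i\tau,x)$ is $p$-admissible on $\mathbb R\times U$.*

*Proof.* The eigenvalues of $a$ have nonpositive real part. By Hurwitz's theorem, $F$ has no zeros with $\operatorname{Re}z>0$. Moreover,
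$$\varepsilon M\frac{\partial_\lambda\chi_c}{\chi_c}\big(M(\varepsilon+i\tau),\xi\big)=\int_0^\infty\varepsilon Me^{-t\varepsilon M}e^{-it(M\tau+c\cdot\xi)}\operatorname{tr}e^{ta(\xi)}\,dt .$$
This has multiplier norm at most $NK$, both as a function of $(\tau,\xi)$ and as a function of $\xi$ at $\tau=0$. Substitute $M=M_\nu$ and $\xi=L_\nu x$, multiply by a cutoff, and pass to the limit. Finally, dividing $F$ by $z^m$ only subtracts the constant $m$ from $z\partial_zF/F$. ∎

## 3. Asymptotics along an ultrafilter

In Sections 3–5, $a$ has entries in $\mathcal A$. Conjugation by $\Lambda$ preserves this class and the eigenvalues, so we assume that all $s_j=0$.

Each statement of Theorem A implies $L^2$ well-posedness, and each is unchanged when a real constant is subtracted from $a$. By the semigroup law we may therefore assume that $|e^{ta(\xi)}|\le Ke^{-t}$ for $t\geq0$. Under statement 1 we may also assume that $\|e^{ta}\|_{\mathcal M_p}\le K$ for $t\geq0$. In all cases,
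$$|(\lambda-a(\xi))^{-1}|\le K/\operatorname{Re}\lambda\qquad(\operatorname{Re}\lambda>0).\tag{1}$$
We number the eigenvalues $\lambda_j(\xi)$ by decreasing real part and redefine $\rho_j=-\operatorname{Re}\lambda_j\ge1$. This changes $\rho_j$ only by bounded factors.

Call an ultrafilter $\mathcal U$ on the set $\mathbb R^n$ *generic* if it contains no bounded set and no affine hyperplane. Fix such a $\mathcal U$. Limits in $\xi$ are taken along $\mathcal U$, and *eventually* means "for all $\xi$ in some member of $\mathcal U$". Bounded functions have limits, and functions with finitely many values are eventually constant.

Write $f\lesssim g$ if $|f|\le C|g|$ eventually, for some constant $C$. Write $f\approx g$ if $f\lesssim g\lesssim f$, and $f\ll g$ if $f/g\to0$. A *scale* is an eventually positive function. Two scales satisfy exactly one of $f\ll g$, $f\approx g$, $g\ll f$. In the middle case we call them equivalent.

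**Adapted coordinates.** Every nonzero real affine function is, up to sign, a scale. Pairwise inequivalent affine scales are linearly independent. A maximal family of them containing $1$ spans all affine functions: if $\ell\approx\ell'$, then $\ell-(\lim\ell/\ell')\ell'\ll\ell$, and this reduction can be repeated.

We obtain affine coordinates $y=(y_1,\dots,y_n)$ such that $1,y_1,\dots,y_n$ are pairwise inequivalent scales. Let $y_1$ be the largest, so that $y_1\approx|\xi|\to\infty$. Put
$$\Delta_\delta=\{x\in\mathbb C^n:|x_j-1|<\delta\text{ for all }j\},\qquad\Delta=\Delta_{1/2},\qquad Q=\Delta\cap\mathbb R^n,$$
$$\xi[x]=y^{-1}\big(y_1(\xi)x_1,\dots,y_n(\xi)x_n\big).$$
Thus $\xi[\mathbf 1]=\xi$, where $\mathbf 1=(1,\dots,1)$.

A nonzero affine function $\ell$ has exactly one dominant term in the basis $1,y_1,\dots,y_n$. Hence, uniformly on $\Delta$,
$$\ell(\xi[x])/\ell(\xi)\ \text{ converges to one of }\ 1,x_1,\dots,x_n .\tag{2}$$

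**Lemma 4.** *Let $P(\lambda,\xi)$ be a polynomial in $\lambda$ with coefficients in $\mathcal A$, and let $M$ be a scale. Eventually, $P(Mz,\xi[x])$ extends holomorphically from $\mathbb C\times Q$ to $\mathbb C\times\Delta$. Either it eventually vanishes identically, or there is a scale $\kappa$ such that, locally uniformly,*
$$\kappa^{-1}P(Mz,\xi[x])\longrightarrow\sum_{(k,\alpha)\in I}b_{k\alpha}z^kx^\alpha\not\equiv0 .$$
*Here $I\subset\mathbb N_0\times\mathbb R^n$ is finite, and $M^ky^\alpha\approx\kappa$ for all $(k,\alpha)\in I$.*

We call $\kappa$ the *size* of $P$ and the limit its *leading form*.

*Proof.* Put $u=(1/y_1,y_2/y_1,\dots,y_n/y_1)$, which tends to $0$. The vector $\xi/y_1$ is affine in $u$ and nonzero at $u=0$. So, for $y_1>0$ and small $u$, each $f\in\mathcal A$ is a finite sum $\sum_i y_1^{\mu_i}f_i(u)$ with convergent power series $f_i$. Merging terms, we may take the $\mu_i$ distinct modulo $\mathbb Z$.

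By Dickson's lemma, each $f_i$ has only finitely many exponents that are minimal in the coordinatewise order. Assign every other exponent to a minimal one below it. This gives a finite, possibly empty, sum
$$f=\sum_\alpha b_\alpha y^\alpha(1+h_\alpha(u)).$$
Here the $\alpha\in\mathbb R^n$ are distinct, $b_\alpha\ne0$, and $h_\alpha$ is holomorphic near $0$ with $h_\alpha(0)=0$.

Apply this to each coefficient of $P$, and replace $y_j$ by $y_jx_j$. The new $u$ tends to $0$ uniformly on $\Delta$. Let $\kappa$ be the largest of the scales $M^ky^\alpha$ that occur. The limit then exists, and it is nonzero because the functions $z^kx^\alpha$ are linearly independent. ∎

Let $F_{c,M}$ be the leading form of $\chi_c$ at the scale $M$. Passing to equivalent scales only multiplies $z$ and $F_{c,M}$ by positive constants. By Hurwitz's theorem, for each $x\in Q$,
$$F_{c,M}(\cdot,x)\ \text{ is identically zero or has no zeros in }\operatorname{Re}z>0.\tag{3}$$

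**Lemma 5.** *Let $1,Y_1,\dots,Y_d$ be pairwise inequivalent scales. There is $w\in\mathbb R^d$ such that $w\cdot\alpha=w\cdot\alpha'$ whenever $Y^\alpha\approx Y^{\alpha'}$, and such that no arc of a curve $s\mapsto(\pm e^{w_1s},\dots,\pm e^{w_ds})$ lies in an affine hyperplane.*

*Proof.* The set $W=\{\alpha\in\mathbb R^d:Y^\alpha\approx1\}$ is a linear subspace. It contains no $e_j$, and no $e_i-e_j$ with $i\neq j$. So for generic $w\in W^\perp$ the numbers $0,w_1,\dots,w_d$ are distinct. The functions $1,e^{w_1s},\dots,e^{w_ds}$ are then linearly independent on every interval. ∎

**Definition.** The generic ultrafilter $\mathcal U$ is *regular* if there are $c_1,\dots,c_N\in\mathbb R^n$ such that, for every $j$,
$$\textbf{(R1)}\quad \lambda_j-ic_j\cdot\xi\lesssim\rho_j,\qquad\qquad\textbf{(R2)}\quad F_{c_j,\rho_j}(\cdot,\mathbf 1)\not\equiv0 .$$

## 4. Proof of Theorem A

Steps 1 and 2 show that each of statements 1 and 3 makes every generic ultrafilter regular. Steps 3 and 4 show that this regularity, together with (1), implies statements 2 and 3. Since 2 implies 1, this proves the theorem.

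### Step 1. Statement 1 implies regularity

*Proof of (R2).* Fix any $c$. We show that, for every scale $M$, the leading coefficient of $F_{c,M}$ as a polynomial in $z$ is nonzero at $\mathbf 1$.

Let $\kappa_k$ and $q_k^0$ be the size and leading form of $q_k$, omitting those $k$ for which the first alternative of Lemma 4 holds. Then $F_{c,M}$ is a combination, with positive coefficients, of the terms $q_k^0(x)z^k$ for which $\kappa_kM^k$ is maximal up to equivalence.

We use downward induction on $m=\deg_zF_{c,M}$. The case $m=N$ is clear, since $q_N=1$. If $m<N$, put
$$M'=\min_{k>m}(\kappa_m/\kappa_k)^{1/(k-m)} .$$
Then $M'\gg M$. At the scale $M'$, the terms with $k<m$ are negligible, while the term $m$ and some term $k>m$ are maximal. Hence $F_{c,M'}=z^mG$, where $\deg_zG\ge1$ and $G(0,\cdot)$ is a positive multiple of $q_m^0$. By induction, the leading coefficient of $G$ is nonzero near $\mathbf 1$. By Lemma 3(a), $G$ is $p$-admissible there.

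Suppose that $q_m^0(\mathbf 1)=0$. Apply Lemma 5 to $y_1,\dots,y_n$. By Lemma 4, all monomials $x^\alpha$ of $q_m^0$ have the same weight $w\cdot\alpha$. So $q_m^0$ vanishes on the curve $(e^{w_1s},\dots,e^{w_ns})$ for small $s$. It vanishes to finite order, because it is analytic and not identically zero. This contradicts Lemma 2.

*Proof of (R1).* Fix $j$ and put $\sigma_c=\operatorname{Im}\lambda_j-c\cdot\xi$. If $\sigma_c\approx y_k$ for some $y_k\gg1$, add $(\lim\sigma_c/y_k)\nabla y_k$ to $c$. The new $\sigma_c$ is $\ll y_k$. Starting from $c=0$, after at most $n$ steps we reach a $c$ for which $\sigma_c\not\approx y_k$ for all $y_k\gg1$.

Suppose that $\sigma_c\lesssim\rho_j$ fails. Then $M=|\sigma_c|\gg\rho_j\ge1$, and $1,M,y_1,\dots,y_n$ are pairwise inequivalent. Also $(\lambda_j-ic\cdot\xi)/M\to\pm i$, so $F_{c,M}(\pm i,\mathbf 1)=0$. Take weights $w_0,\dots,w_n$ from Lemma 5 for the scales $M,y_1,\dots,y_n$. All monomials of $F_{c,M}$ have the same weight, so for small $s$,
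$$F_{c,M}(\pm ie^{w_0s},e^{w_1s},\dots,e^{w_ns})=0 .$$

By the first part, $F_{c,M}(\cdot,x)\not\equiv0$ for $x$ near $\mathbf 1$. Lemma 3(b) shows that $F_{c,M}(z+i\tau,x)$ is $p$-admissible there. Its constant term $F_{c,M}(i\tau,x)$ is analytic and not identically zero, and it vanishes on a curve with no arc in a hyperplane. This again contradicts Lemma 2.

### Step 2. Statement 3 implies regularity

Let $M_1\ll\dots\ll M_r$ represent the equivalence classes of the scales
$$\rho_j+|(c-c')\cdot\xi|,\qquad 1\le j\le N,\quad c,c'\in\mathcal C .$$
By (3), a generic point $x^*\in Q$ satisfies $F_{c,M_k}(1,x^*)\ne0$ for all $c\in\mathcal C$ and all $k$. Consequently
$$\chi_c(M_k,\xi)\lesssim\chi_c(M_k,\xi[x^*]).\tag{4}$$

Let $x\in\{\mathbf 1,x^*\}$. By (2) and (D), $\rho_j(\xi[x])\approx\rho_j$. By (T), there are $c_j(x)\in\mathcal C$ with
$$\lambda_j(\xi[x])-ic_j(x)\cdot\xi[x]\lesssim\rho_j .$$
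This gives (R1) with $c_j=c_j(\mathbf 1)$. Together with (2), it also gives
$$M_k+ic\cdot\xi[x]-\lambda_j(\xi[x])\approx M_k+d_j(c,x),\qquad d_j(c,x):=\rho_j+|(c-c_j(x))\cdot\xi| .$$
Put $n_k(c,x)=\#\{j:d_j(c,x)\lesssim M_k\}$. Multiplying over $j$, we get
$$\chi_c(M_k,\xi[x])\approx M_r^N\prod_{l=k}^{r-1}(M_l/M_{l+1})^{n_l(c,x)}.\tag{5}$$

We claim that $n_k(c,\mathbf 1)=n_k(c,x^*)$ for all $c\in\mathcal C$ and all $k$. For $k=r$, both sides equal $N$. If the claim holds for all $l>k$, then (4) and (5) give $n_k(c,\mathbf 1)\ge n_k(c,x^*)$. Sum this inequality over any system of representatives of $\mathcal C$ for the equivalence relation $(c-c')\cdot\xi\lesssim M_k$. Both sums equal $\#\{j:\rho_j\lesssim M_k\}$. So each inequality is an equality, and the claim follows.

By (5), the two sides of (4) are therefore equivalent, and so $F_{c,M_k}(1,\mathbf 1)\ne0$. Every $\rho_j$ is equivalent to some $M_k$, so (R2) holds.

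### Step 3. Decomposition on a box

**Lemma 6.** *Let $\mathcal U$ be regular, and put $\mathcal C=\{c_1,\dots,c_N\}$. There are $S\in\mathcal U$, $\delta\in(0,\frac12)$ and $C$ such that the following hold for every $\xi\in S$.*

*(a) The inequality in (T) holds at $\xi$.*

*(b) $C^{-1}\le\rho_j(\xi[x])/\rho_j(\xi)\le C$ for all $j$ and all real $x\in\Delta_\delta$.*

*(c) For $t\ge0$ and real $x\in\Delta_\delta$,*
$$e^{ta(\xi[x])}=\sum_{c\in\mathcal C}e^{itc\cdot\xi[x]}E_c(t,\xi;x),$$
*where $E_c(t,\xi;\cdot)$ is holomorphic and bounded by $C$ on $\Delta_\delta$.*

*Proof.* Part (a) is (R1).

*Clusters.* Call $j$ and $k$ equivalent if $\rho_j\approx\rho_k$ and $(c_j-c_k)\cdot\xi\lesssim\rho_j$. For each class $B$, choose $j\in B$ and put $c_B=c_j$, $M_B=\rho_j$ and $F_B=F_{c_B,M_B}$.

By (R2) and Hurwitz's theorem, the zeros of $F_B(\cdot,\mathbf 1)$, with multiplicity, are the finite limits of $(\lambda_k-ic_B\cdot\xi)/M_B$. By (R1), this limit is finite with negative real part exactly when $k\in B$. Choose a circle $\Gamma_B$ in the open left half-plane enclosing these $|B|$ zeros. Choose $\delta$ so that $F_B$ has no zeros on $\Gamma_B\times\overline{\Delta_\delta}$, for every $B$.

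By Rouché's theorem, eventually, for all real $x\in\Delta_\delta$, the circle
$$ic_B\cdot\xi[x]+M_B\Gamma_B$$
encloses exactly $|B|$ eigenvalues of $a(\xi[x])$ and passes through none.

The discs bounded by these circles are eventually disjoint, uniformly in real $x\in\Delta_\delta$. If $M_B\not\approx M_{B'}$, this follows by comparing real parts. If $M_B\approx M_{B'}$ and $B\neq B'$, then $(c_B-c_{B'})\cdot\xi[x]\gg M_B$ by (2). Since $\sum|B|=N$, the discs contain all the eigenvalues. Points in the disc of $B$ have real part comparable to $-M_B$, which proves (b).

*The decomposition.* By the Cauchy formula, $e^{ta(\xi[x])}=\sum_Be^{itc_B\cdot\xi[x]}E_B$, where
$$E_B=\frac1{2\pi i}\oint_{\Gamma_B}e^{tM_Bz}R_B\,dz,\qquad R_B=M_B\big(M_Bz+ic_B\cdot\xi[x]-a(\xi[x])\big)^{-1}.$$
We have $|e^{tM_Bz}|\le1$ on $\Gamma_B$. It remains to bound $R_B$ for complex $x$.

Each entry of $R_B$ has the form $M_BP(M_Bz,\xi[x])/\chi_{c_B}(M_Bz,\xi[x])$, where the cofactor $P$ has coefficients in $\mathcal A$. Ignore entries that vanish identically. Let $\kappa'$ and $\kappa$ be the sizes of $P$ and $\chi_{c_B}$, and let $P^0$ be the leading form of $P$. Locally uniformly on $\{F_B\ne0\}$, the entry equals
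$$\frac{M_B\kappa'}{\kappa}\Big(\frac{P^0(z,x)}{F_B(z,x)}+o(1)\Big).$$
Choose $z>0$ and $x\in Q$ with $P^0(z,x)F_B(z,x)\neq0$. At this point, (1) bounds the entry by $K/z$. Hence $M_B\kappa'/\kappa\lesssim1$. So $R_B$ is eventually holomorphic in $x$ and uniformly bounded on $\Gamma_B\times\Delta_\delta$. Put $E_c=\sum_{c_B=c}E_B$. ∎

### Step 4. Patching

Assume that every generic ultrafilter is regular. Then every ultrafilter on $\mathbb R^n$ contains a ball, a hyperplane, or one of the sets $S$ from Lemma 6. Finitely many such sets cover $\mathbb R^n$, since otherwise all their complements would belong to a single ultrafilter. So
$$\mathbb R^n=\{|\xi|\le R\}\cup H_1\cup\dots\cup H_l\cup S_1\cup\dots\cup S_m$$
with hyperplanes $H_i$.

Let $\mathcal L$ consist of the standard coordinates, defining functions of the $H_i$, and the adapted coordinates belonging to the $S_i$. Let $H$ be the union of their zero sets. Let $\mathcal C$ be the union of the finite sets from Lemma 6, and let $\delta$ be the least of the radii.

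*Condition (T).* It holds off $H$ by Lemma 6(a), being trivial on the ball. It extends to $H$ by continuity of the spectrum.

*Condition (D).* Let $\xi\notin H$, and suppose $|\ell(\eta)/\ell(\xi)-1|<\delta$ for all $\ell\in\mathcal L$. Then $\rho_j(\eta)\le C\rho_j(\xi)$. This follows from Lemma 6(b) if $|\xi|>R$, and from $|\eta|\le2R$ otherwise. For a pair $\xi,\eta$ as in (D), divide the segment between them into $\lfloor2/\delta\rfloor+1$ equal pieces and iterate.

*The multiplier bound.* Choose $b>1$ with $b^2<1+\delta/2$. Take a partition of unity $\{\vartheta(\pm b^{-k}u)\}_{k\in\mathbb Z,\pm}$ on $\mathbb R\setminus\{0\}$, with $\vartheta\in C_c^\infty((1,b^2))$. The products
$$\Psi_\nu(\eta)=\prod_{\ell\in\mathcal L}\vartheta\big(\pm b^{-k_\ell}\ell(\eta)\big),$$
over all choices of signs and integers $k_\ell$, form a partition of unity on $\mathbb R^n\setminus H$. Their supports are compact and overlap at most $2^{|\mathcal L|}$ times.

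Keep only those $\nu$ for which the support contains a point $\xi_\nu$ with $|\xi_\nu|>R$. Then $\xi_\nu$ lies in some $S_i$, and $|\ell(\eta)/\ell(\xi_\nu)-1|<\delta/2$ on the support for every $\ell\in\mathcal L$. By Lemma 6(c),
$$\Psi_\nu(\eta) e^{ta(\eta)}=\sum_{c\in\mathcal C}e^{itc\cdot\eta}m_{\nu,c,t}(\eta).$$
By Cauchy's estimates, $m_{\nu,c,t}$ is a smooth function of the quantities $\ell(\eta)/\ell(\xi_\nu)$, $\ell\in\mathcal L$, with derivatives bounded uniformly in $\nu$ and $t\geq0$.

For each $\nu$, choose $\ell_1,\dots,\ell_n\in\mathcal L$ maximizing $|\det(\nabla\ell_i/\ell_i(\xi_\nu))_{i=1}^n|$. By Cramer's rule, every $\nabla\ell/\ell(\xi_\nu)$ is a combination of these $n$ vectors with coefficients of modulus at most $1$. In the affine coordinates $v_i=\ell_i(\eta)$, we therefore have
$$|v^\alpha\partial_v^\alpha m_{\nu,c,t}|\le C\qquad(\alpha\in\{0,1\}^n).\tag{6}$$
By bounded overlap, (6) holds, with a uniform constant, for every finite sum over indices $\nu$ that share the same $(\ell_1,\dots,\ell_n)$.

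The Marcinkiewicz theorem [St1, Ch. IV, §6] states that (6) implies an $\mathcal M_p$ bound depending only on $C$, $n$ and $p\in(1,\infty)$. There are finitely many choices of $(\ell_1,\dots,\ell_n)$. Passing to the limit in the finite sums, we see that $\sum_\nu m_{\nu,c,t}$ is bounded in $\mathcal M_p$, uniformly in $t$.

Finally, take $\psi\in C_c^\infty$ equal to $1$ on $\{|\eta|\le R\}$. Almost everywhere,
$$e^{ta}=\psi e^{ta}+(1-\psi)\sum_{c\in\mathcal C}e^{itc\cdot\eta}\sum_\nu m_{\nu,c,t}.$$
The right side is bounded in every $\mathcal M_p$ for $0\le t\le1$. This proves Theorem A. ∎

## 5. Proof of the Corollary

(a) If $n=1$, then $y_1^\alpha\approx y_1^{\alpha'}$ only when $\alpha=\alpha'$. Each $q_k^0$ is thus a single monomial, and (R2) is automatic. Since (T) gives (R1), Steps 3 and 4 apply.

(b) Assume the first statement, so that (T) holds. As $n\ge2$, we can fix $n|\mathcal C|+1$ points on $S^{n-1}$, any $n+1$ of which are affinely independent. Let $\lambda$ be an eigenvalue at radius $r$. Some $n+1$ of these points, $\omega_0,\dots,\omega_n$, satisfy
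$$|\operatorname{Im}\lambda-rc\cdot\omega_i|\le C|\operatorname{Re}\lambda|$$
with the same $c$. Taking differences gives $r|c|\le C'|\operatorname{Re}\lambda|$. Hence $|\operatorname{Im}\lambda|\le C''|\operatorname{Re}\lambda|$, which gives the second statement.

Assume the second statement. Then (R1) holds with all $c_j=0$. Each coefficient of $\chi_0$ is a radial element of $\mathcal A$. It therefore vanishes for large $|\xi|$ or is asymptotic to a nonzero multiple of some $|\xi|^d$. In the latter case its leading form is a multiple of $x_1^d$. So (R2) holds.

Steps 3 and 4 now apply with $\mathcal C=\{0\}$. The finitely many circles $\Gamma_B$ are compact subsets of the open left half-plane, so the estimates persist for complex $t$ in a small sector around $(0,\infty)$. Thus $e^{ta}$ is bounded in $\mathcal M_p$ for $|t|\le1$ in that sector. Also, $e^{ta(D)}f$ is entire in $t$ when $\hat f\in C_c^\infty$. By density, the semigroup is analytic on every $X_p$.

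The fourth statement implies the first and the third. The third implies the second, because it bounds $\operatorname{Re}(e^{\pm i\theta}\lambda)$ from above for some small $\theta>0$. ∎

## 6. Proof of Theorem B

After subtracting a constant, assume that $\|e^{ta}\|_{\mathcal M_p}\le K$ for $t\ge0$. Let $U$ be a ball whose closure lies in the given cone and avoids $0$. We shrink $U$ finitely many times, and we write $\xi=rx$ with $x\in U$ and $r\to\infty$.

Fix $c$. Each coefficient $q_k$ of $\chi_c$ is a finite sum of homogeneous functions for large $|\xi|$. After shrinking $U$, either $q_k(rx)=0$ on $U$ for large $r$, or $r^{-d_k}q_k(rx)$ converges uniformly to a smooth function, homogeneous of degree $d_k$, with no zeros on $\overline U$. Omit the vanishing coefficients. For $\nu>0$, put $h=\max_k(d_k+k\nu)$ and
$$F_\nu(z,x)=\lim_{r\to\infty}r^{-h}\chi_c(r^\nu z,rx).$$
Then $F_\nu(s^\nu z,sx)=s^hF_\nu(z,x)$, and Lemma 3 applies to $F_\nu$.

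Only finitely many $F_\nu$ have nonzero roots. By the Newton polygon, uniformly in $x\in U$, each root of $\chi_c(\cdot,rx)$ is either $O(1)$ or of the form
$$r^\nu(z(x)+o(1)),$$
where $z(x)$ is a nonzero root of one of these $F_\nu(\cdot,x)$.

Near a point where the number of distinct roots is maximal, their multiplicities are constant and they are smooth. So, after shrinking, every such root $z(x)$ is smooth and homogeneous of degree $\nu$ on $U$. We may also assume that either $\sup_U\operatorname{Re}z<0$ or $\operatorname{Re}z\equiv0$.

In the second case, apply Lemmas 3(b) and 2 to the graph $\tau=\operatorname{Im}z(x)$. The finite-order hypothesis holds because $F_\nu(i\tau,x)$ is a nonzero polynomial in $\tau$. It follows that $\operatorname{Im}z$ is affine on a smaller ball. Since it is nonzero and homogeneous of degree $\nu>0$, we get $\nu=1$ and $z(x)=ib\cdot x$ for some $b\in\mathbb R^n$.

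Carry this out first with $c=0$. Every eigenvalue $\lambda$ of $a(rx)$ then either satisfies $|\operatorname{Im}\lambda|\le C(1+|\operatorname{Re}\lambda|)$, or equals $ib\cdot\xi+o(r)$ for one of finitely many $b$.

Next carry it out with $c=b$, for each of these $b$. For an eigenvalue of the second kind, the root $\lambda-ib\cdot\xi$ of $\chi_b$ is $O(1)$ or has exponent $\nu<1$. In the latter case $\sup_U\operatorname{Re}z<0$. Either way,
$$|\operatorname{Im}\lambda-b\cdot\xi|\le C(1+|\operatorname{Re}\lambda|).$$
Bounded frequencies are trivial, so (T) holds on the cone over $U$. ∎

## 7. Proof of Theorem C

Use polar coordinates $(r,\theta)$ with $|\theta|\le\pi$. Let $d(\theta)$ be the distance from $\theta$ to the lacunary set $\{0\}\cup\{\pm2^{-k}:k\ge0\}$. We use the following case of the Hörmander–Mihlin type theorem of Sjögren and Sjölin [SS]. If $m$ is smooth off the corresponding rays and
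$$|\partial_r^j\partial_\theta^lm|\le C_{jl}\,r^{-j}d(\theta)^{-l}\qquad\text{for all }j,l\geq0,\tag{7}$$
then $m\in\mathcal M_p(\mathbb R^2)$ for all $1<p<\infty$.

**Construction.** Take a smooth $\beta:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac12,\infty)$. Define $\varphi(0)=0$ and, for $\theta\neq0$,
$$\varphi=e^{-\Phi},\qquad\Phi(\theta)=\sum_{k\ge1}\sum_{j=1}^k\beta\big(2^j(2^k|\theta|-1)\big).$$
We have $\Phi=0$ for $|\theta|\ge1$. For $2^{-k}\le|\theta|\le2^{1-k}$,
$$\Phi(\theta)=\frac{k(k-1)}2+\sum_{j=1}^k\beta\big(2^j(2^k|\theta|-1)\big).$$
The transition intervals of these summands have disjoint interiors. Hence, on this range,
$$|\Phi^{(l)}|\le C_l\min\big(d(\theta)^{-l},4^{kl}\big)\qquad(l\geq1).$$
It follows that $e^{-r\varphi}$ satisfies (7), and so belongs to every $\mathcal M_p$.

Fix $0\ne\omega\in C_c^\infty((\frac32,2))$, and put
$$g(\theta)=\sum_{k\ge1}\gamma_k\,\omega(2^k\theta)e^{i4^k\theta},\qquad\gamma_k=k^{-2}4^{-\sigma k}.$$
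On the $k$-th dyadic range, each derivative of $\varphi$ and of $\varphi g$ is $O(C^ke^{-k(k-1)/2})$, with $C$ depending on its order. Both functions are therefore smooth on the circle. Define
$$a(\xi)=-r\varphi(\theta)\begin{pmatrix}1&g(\theta)\\0&1\end{pmatrix}.$$
Cutting $a$ off near the origin gives a classical symbol of order one whose eigenvalues do not depend on $\sigma$. By Mikhlin's theorem this is a bounded perturbation, so it suffices to study $a$.

The multipliers $e^{ta}$, $t>0$, are dilates of $e^a$, whose diagonal entries are $e^{-r\varphi}$. Thus $a$ is well posed in $L^p$ exactly when
$$m:=r\varphi e^{-r\varphi}g\in\mathcal M_p .$$
On the support of $\omega(2^k\theta)$, the function $\varphi$ is a positive constant. So $m=\sum\gamma_km_k$, where the $m_k$ live in disjoint sectors and $m_k$ is a dilate of $re^{-r}\omega(2^k\theta)e^{i4^k\theta}$.

Undo this dilation and substitute $\xi=(x_1,2^{-k}x_2)$. Then $m_k$ becomes
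$$r_ke^{-r_k}\,\omega(h_k)\,e^{i2^kh_k},$$
where $r_k\to x_1$ and $h_k\to x_2/x_1$ in $C^\infty$ on compact subsets of $\{x_1>0\}$. By duality, we may assume $p\le2$.

**Upper bound.** Decompose dyadically in $r_k$ and rescale each piece. The amplitudes have summable $C^2$ norms, and $h_k$ is homogeneous of degree zero. Bernstein's inequality $\|\mathcal F^{-1}f\|_1\le C\|f\|_2^{1/2}\|\nabla^2f\|_2^{1/2}$ on $\mathbb R^2$ therefore gives $\|\mathcal F^{-1}m_k\|_1\le C2^k$. Interpolation with $L^2$ yields
$$\|m_k\|_{\mathcal M_p}\le C4^{k(1/p-1/2)}.$$
So $\sum\gamma_km_k$ converges in $\mathcal M_p$ if $\frac1p-\frac12\le\sigma$.

**Lower bound.** In the $x$ variables, take a fixed cutoff $\psi$ supported close to a point with $x_1>0$ and $\omega(x_2/x_1)\ne0$. For large $k$, we have $\psi m=\gamma_k\psi m_k$.

The Hessian determinant of $x_2/x_1$ is $-x_1^{-4}\neq0$. By stationary phase, $f_k=\mathcal F^{-1}(\psi m_k)$ satisfies $\|f_k\|_\infty\le C2^{-k}$. By Plancherel's theorem, $\|f_k\|_2\ge c>0$. The inequality $\|f_k\|_2^2\le\|f_k\|_p^p\|f_k\|_\infty^{2-p}$ now gives
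$$\|m\|_{\mathcal M_p}\|\mathcal F^{-1}\psi\|_p\ge\gamma_k\|f_k\|_p\ge c'\,k^{-2}4^{k(1/p-1/2-\sigma)}.$$
The right side is unbounded if $\frac1p-\frac12>\sigma$. ∎
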